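# A short proof that non-unital polygraphs form a presheaf category

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Henry proved that the polygraphs in which no generator has an identity as its source form a presheaf category, on which the free ∞-category functor is familially representable. We give a short proof of this theorem, including its versions for targets and for subclasses. We show directly that morphisms of such polygraphs lift factorizations uniquely. The hypothesis is used once, to put a different colour on the source of each generator. Pasting diagrams are then obtained formally, without any study of their cells or their automorphisms. We also recover Henry's criterion for arbitrary classes of polygraphs.

## Introduction

One would like each generator of a polygraph to have a shape, and a polygraph to be a presheaf on the category of these shapes. The Eckmann–Hilton argument makes this impossible in general. A. Carboni and P. T. Johnstone asserted, in the corrigenda to [3], that the obstruction disappears when identities are forbidden as sources and targets of generators. This was proved by S. Henry in [9].

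Henry's theorem says more. It is enough to forbid identities as sources, or to forbid them as targets. The result passes to every subclass, for instance to many-to-one polygraphs. Moreover, every arrow of the free ∞-category is classified by a unique map from a pasting diagram. The purpose of this paper is to give a simpler proof of this whole statement, which is theorem 2.3.3 below.

The proof occupies subsections 2.1 to 2.3. It uses only the elementary facts recalled in section 1, and no result of [9]. Its ideas, and their relation to earlier work, are explained at the start of section 2. Subsection 2.4, which the proof does not need, derives the general criterion of [9] from the same lemmas.

## 1. Preliminaries on polygraphs

### 1.1 Strict ∞-categories

**1.1.1.** As in [9], we use the one-sorted definition of R. Street [14]. An ∞-category is a set of *arrows* with operations $\pi_k^-,\pi_k^+$ and $\#_k$ for $k\ge 0$. The composite $x\#_k y$ is defined exactly when $\pi_k^+x=\pi_k^-y$. The axioms are as follows, where $\epsilon,\delta$ are signs.

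1. Each $x$ is an *$n$-arrow* for some $n$, meaning that $\pi_n^\pm x=x$. The operation $\pi_k^\epsilon\pi_l^\delta$ equals $\pi_k^\epsilon$ if $k<l$, and $\pi_l^\delta$ otherwise.
2. $\pi_k^-(x\#_ky)=\pi_k^-x$ and $\pi_k^+(x\#_ky)=\pi_k^+y$. For $l>k$, $\pi_l^\epsilon(x\#_ky)=\pi_l^\epsilon x\,\#_k\,\pi_l^\epsilon y$.
3. Each $\#_k$ is associative, and $\pi_k^-x\,\#_k\,x=x=x\,\#_k\,\pi_k^+x$.
4. For $k<l$, whenever the left side is defined,
$$(x\#_ly)\#_k(x'\#_ly')=(x\#_kx')\#_l(y\#_ky').$$

The *dimension* of $x$ is the least $n$ for which it is an $n$-arrow. Two $n$-arrows are *parallel* if $n=0$ or if they have the same $\pi_{n-1}^-$ and the same $\pi_{n-1}^+$.

### 1.2 Polygraphs and their arrows

**1.2.1.** A $0$-polygraph is a set of $0$-cells, and generates a discrete ∞-category. An $(n+1)$-polygraph $X$ consists of an $n$-polygraph $X_n$ and a set of $(n+1)$-cells $g:s\to t$, whose source $s$ and target $t$ are parallel $n$-arrows of $X_n^*$. The ∞-category $X^*$ is defined by a universal property. To extend a morphism $X_n^*\to D$ to $X^*$ is to choose, for each $(n+1)$-cell, an $(n+1)$-arrow of $D$ with the prescribed source and target.

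A polygraph $X$ is a compatible sequence of such *skeleta* $X_n$, and $X^*$ is the colimit of the $X_n^*$. A morphism $f:X\to Y$ sends $n$-cells to $n$-cells, compatibly with sources and targets. We also write $f$ for the induced map $X^*\to Y^*$, and say that $x$ *lies over* $f(x)$. The word "cell" always means a generator.

**1.2.2.** We need three standard facts, for which see [12] or [1].

**(P1)** $X_n^*$ is the set of $n$-arrows of $X^*$. Every $(n+1)$-arrow is obtained from $n$-arrows and $(n+1)$-cells by finitely many compositions $\#_k$ with $k\le n$. We call the resulting method of proof *induction on arrows*.

**(P2)** An $n$-arrow $x$ has a well-defined set $|x|_n$ of $n$-cells occurring in it. This set is non-empty exactly when $x$ has dimension $n$, and $|f(x)|_n=f(|x|_n)$. In particular, morphisms of polygraphs preserve the dimension of arrows.

**(P3)** Colimits of polygraphs exist and are computed on the sets of cells. A morphism which is bijective on cells is invertible.

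For (P2) with $n>0$, map $X_n^*$ by $e\mapsto\{e\}$ to the $n$-category whose arrows are the sets of $n$-cells, composed by union, with $\emptyset$ as its only $(n-1)$-arrow. The assertions follow by induction on arrows. Fact (P3) follows from the definition, one skeleton at a time.

### 1.3 Classes and good classes

**1.3.1. Definition.** *A class of polygraphs is a full subcategory $J$ which has a terminal object $T$ and contains every polygraph admitting a morphism to $T$. For $X\in J$, the shape of an arrow of $X^*$ is its image in $T^*$.*

A class is closed under colimits, and its $n$-polygraphs form a class $J_n$.

In [9], a class is instead required to be closed under coproducts, epimorphic images and passing to the domain of a morphism. Such a subcategory is a class in our sense: take for $T$ the union of the images of its objects in the terminal polygraph.

**1.3.2.** A polygraph is *source-positive* if, for all $n$, the source of every $(n+1)$-cell has dimension $n$. These polygraphs form a class. Indeed, let $T$ have one $0$-cell and, inductively, one $(n+1)$-cell $s\to t$ for each pair of parallel $n$-arrows with $s$ of dimension $n$. By (P2), a polygraph maps to $T$ if and only if it is source-positive, and the map is then unique.

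*Target-positive* polygraphs are defined dually. *Positive*, or *non-unital*, polygraphs satisfy both conditions. They form classes for the same reason.

**1.3.3. Definition** ([9])**.** *A class $J$ is good if both of the following hold.*

- *It is an effective presheaf category: there are a small category $I$, an equivalence $N:J\to \mathrm{Prsh}(I)$, and a natural bijection between the cells of $X$ and $\coprod_{i\in I}NX(i)$.*
- *The functor $X\mapsto X^*$ from $J$ to sets is familially representable, that is, a coproduct of representable functors.*

## 2. Unique factorization and good classes

The category of $2$-polygraphs is a presheaf category [3], and that of $3$-polygraphs is not [13, 4]. Many-to-one polygraphs were first treated through their equivalence with multitopic sets [8]. There are also presheaf theorems for weak higher categories, such as [5] and [15, theorem 3.3.12], which concern other notions of computad. (We have had access only to an excerpt of [15].)

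Henry's proof constructs pasting diagrams, called *polyplexes*, by induction on the dimension. Each step applies the Artin gluing theorem of [3], builds an ∞-category of isomorphism classes of pointed polygraphs composed by pushout, and reduces the problem to showing that polyplexes have no automorphisms. This last point requires a study of the cells of a polyplex. One proves injectivity properties of boundary maps, locates each cell in a source or a target, and propagates fixed points along chains of cells [9, subsection 2.4].

Our induction carries a single statement, in which pasting diagrams do not appear: morphisms lift factorizations uniquely. The passage from dimension $n$ to dimension $n+1$ has three steps.

1. Lifts exist (2.1.2).
2. They are unique if the $(n+1)$-cells of the domain have pairwise distinct sources (2.3.1).
3. Every source-positive polygraph is covered by one with this property, obtained by colouring its $n$-cells (2.3.2).

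That unique lifting makes a class good is formal, and is shown in subsection 2.2.

Several ingredients come from earlier work. Unique lifting is Henry's "condition (C)", which he shows to hold in every good class. Functors with this property are the discrete Conduché ω-functors of L. Guetta [7]. S. Forest and S. Mimram [6] go from the Conduché property to polyplexes and then to presheaves, as we do, but for precategories. There the exchange law is absent and arrows have normal forms. The recognition of a presheaf category in 2.2.2 is a classical argument, used for computads by M. Makkai [12].

Step 1 borrows from [9] the device of mapping into an auxiliary ∞-category. Ours consists of sets of arrows, whose composition is known to satisfy a lax exchange law in general [2]. Step 2 retains Henry's idea of working forward from the source. Step 3, which replaces the study of polyplexes, appears to be new. It is similar in spirit to the unfolding of Petri nets in which every transition has an input, for which see [11].

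### 2.1 Lifting factorizations

**2.1.1. Definition.** *A class $J$ satisfies $(C_n)$ if the following holds for every $f:X\to Y$ in $J$ and every composite $u\#_kv$ of $n$-arrows of $Y^*$. Each arrow over $u\#_kv$ can be written $x\#_ky$ with $x$ over $u$ and $y$ over $v$ (existence), in only one way (uniqueness).*

By (P2), all the arrows involved are $n$-arrows, so the condition only concerns $J_n$. It is automatic for $k\ge n$, because both factors then equal their composite. In particular $(C_0)$ always holds. The condition $(C_n)$ implies $(C_m)$ for $m\le n$, and passes to subclasses.

For $A,B\subset X^*$, write $A\#_kB$ for the set of all defined composites $x\#_ky$ with $x\in A$ and $y\in B$.

**2.1.2. Lemma.** *Let $J$ satisfy $(C_n)$, and let $f:X\to Y$ be a morphism in $J_{n+1}$.*

*(a) $f^{-1}(u\#_kv)=f^{-1}(u)\,\#_k\,f^{-1}(v)$ for every composite $u\#_kv$ in $Y^*$.*

*(b) Every arrow over an $(n+1)$-cell is a cell.*

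**Proof.** Let $D$ be the set of pairs $(u,A)$ with $u\in Y^*$ and $A\subset f^{-1}(u)$. For an $n$-arrow $u$, put $[u]=(u,f^{-1}(u))$. For $k\le n$ define
$$\pi_k^\epsilon(u,A)=[\pi_k^\epsilon u],\qquad (u,A)\#_k(v,B)=(u\#_kv,\;A\#_kB).$$
For $k>n$ put $\pi_k^\epsilon d=d$ and $d\#_kd=d$. The existence part of $(C_n)$ says that
$$[u\#_kv]=[u]\#_k[v]\quad\text{for $n$-arrows } u,v. \tag{1}$$

We check that $D$ is an ∞-category. Axiom 1 and associativity are inherited from $X^*$ and $Y^*$. Axiom 2 follows from (1). The unit laws hold because $f^{-1}(\pi_k^\epsilon u)$ consists of $k$-arrows and contains $\pi_k^\epsilon x$ for every $x$ over $u$.

Axiom 4 is trivial for $l>n$. For $k<l\le n$, suppose that $(u\#_lv)\#_k(u'\#_lv')$ is defined, and let $A,B,A',B'$ be sets of arrows over $u,v,u',v'$. We must show that
$$(A\#_lB)\#_k(A'\#_lB')=(A\#_kA')\#_l(B\#_kB').$$
The inclusion $\subset$ is axiom 4 in $X^*$. Conversely, take an element $(x\#_kx')\#_l(y\#_ky')$ of the right side. Since it is defined,
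$$\pi_l^+x\;\#_k\;\pi_l^+x'=\pi_l^-y\;\#_k\;\pi_l^-y'.$$
These two factorizations lie over the same pair of $n$-arrows $(\pi_l^+u,\pi_l^+u')=(\pi_l^-v,\pi_l^-v')$. They coincide by the uniqueness part of $(C_n)$, so $x\#_ly$ and $x'\#_ly'$ are defined. Moreover
$$\pi_k^+(x\#_ly)=\pi_k^+x=\pi_k^-x'=\pi_k^-(x'\#_ly').$$
By axiom 4 in $X^*$, our element equals $(x\#_ly)\#_k(x'\#_ly')$, which belongs to the left side.

By (1), $u\mapsto[u]$ is a morphism $Y_n^*\to D$. Extend it to $Y^*$ by sending each $(n+1)$-cell $g$ to $(g,\{\text{cells over }g\})$. The extension is a section of the projection $D\to Y^*$, so it has the form $u\mapsto(u,L(u))$, with
$$L(u)\subset f^{-1}(u),\qquad L(u\#_kv)=L(u)\#_kL(v).$$
The property $x\in L(f(x))$ holds for the $n$-arrows and the $(n+1)$-cells of $X^*$, and is stable under composition. It therefore holds for all $x$. Hence $L(u)=f^{-1}(u)$ for all $u$, which gives (a) and (b). ∎

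### 2.2 Polyplexes and presheaves

Let $J$ be a class with terminal object $T$. For $u\in T^*$ and $X\in J$, let $F_u(X)$ be the set of arrows of $X^*$ of shape $u$. Thus, naturally in $X$,
$$X^*=\coprod_{u\in T^*}F_u(X). \tag{2}$$

**2.2.1. Lemma.** *Let $J$ satisfy $(C_n)$. For each $n$-arrow $u$ of $T^*$, the functor $F_u$ on $J$ is represented by an $n$-polygraph $\underline u$. For each $(n+1)$-cell $g$ of $T$, the functor $F_g$ is represented by an $(n+1)$-polygraph $\underline g$.*

**Proof.** We use induction on $n$, and begin with $n$-arrows. If $u$ is a $0$-arrow, the one-point polygraph maps to $T$. So it lies in $J$, and that map is unique. Hence $u$ is the only $0$-cell of $T$, and the point represents $F_u$.

If $n>0$, the induction hypothesis covers $(n-1)$-arrows and $n$-cells. Suppose that the claim holds for $n$-arrows $u,v$ with $\pi_k^+u=\pi_k^-v=w$, where $k<n$. Applied to the maps $X\to T$, condition $(C_n)$ says that composition is an isomorphism
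$$F_u\times_{F_w}F_v\cong F_{u\#_kv}.$$
So the pushout $\underline u\sqcup_{\underline w}\underline v$ represents $F_{u\#_kv}$. By (P1), the claim holds for all $n$-arrows.

Now let $g:s\to t$ be an $(n+1)$-cell of $T$. Consider the functor sending $X$ to the set of parallel pairs in $F_s(X)\times F_t(X)$. It is the fibre product of $F_s$ and $F_t$ over $F_{\pi_{n-1}^-g}\times F_{\pi_{n-1}^+g}$, or their product if $n=0$. It is therefore represented by the corresponding colimit of $n$-polygraphs. Let $\underline g$ be obtained from this colimit by attaching one $(n+1)$-cell along the universal parallel pair.

A morphism $\underline g\to X$ is then an $(n+1)$-cell of $X$ whose source and target have shapes $s$ and $t$. In particular $\underline g$ maps to $T$, so it lies in $J$ and that map is unique. Thus $g$ is the only $(n+1)$-cell $s\to t$ of $T$, and $\mathrm{Hom}(\underline g,X)$ is the set of cells of shape $g$. By 2.1.2(b), applied to $X_{n+1}\to T_{n+1}$, this set is $F_g(X)$. ∎

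**2.2.2. Proposition.** *A class satisfying $(C_n)$ for all $n$ is good.*

**Proof.** Familial representability follows from (2) and 2.2.1.

Let $I$ have the cells of $T$ as objects and the sets $\mathrm{Hom}(\underline g,\underline h)$ as hom-sets. Define $N:J\to\mathrm{Prsh}(I)$ by
$$NX(g)=\mathrm{Hom}(\underline g,X)=\{\text{cells of $X$ of shape } g\}.$$
Then $\coprod_gNX(g)$ is the set of cells of $X$. By (P3), $N$ preserves colimits and reflects isomorphisms.

Since $J$ is cocomplete, $N$ has a left adjoint $R$, which sends the presheaf represented by $g$ to $\underline g$. The unit $\mathrm{id}\to NR$ is invertible on representables by the definition of $I$. It is then invertible everywhere, because $NR$ preserves colimits. By a triangle identity, $N$ sends the counit to an isomorphism, so the counit is invertible too. ∎

### 2.3 Colourings and source-positive polygraphs

Call an $(n+1)$-polygraph *separated* if distinct $(n+1)$-cells have distinct sources.

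**2.3.1. Lemma.** *Let $J$ satisfy $(C_n)$, and let $f:X\to Y$ be a morphism in $J_{n+1}$ with $X$ separated. If $x\#_ky=x'\#_ky'$, $f(x)=f(x')$ and $f(y)=f(y')$, then $x=x'$ and $y=y'$.*

**Proof.** We may assume $k\le n$. Call $u\in Y^*$ *deterministic* if $\pi_n^-$ is injective on $f^{-1}(u)$. We first prove:

> $(*)$ Let $u,v$ be deterministic, with $x,x'$ over $u$ and $y,y'$ over $v$, and let $k\le n$. If $x\#_ky$ and $x'\#_ky'$ are defined and have the same $\pi_n^-$, then $x=x'$ and $y=y'$.

If $k=n$, the hypothesis reads $\pi_n^-x=\pi_n^-x'$, so $x=x'$. Then $\pi_n^-y=\pi_n^+x=\pi_n^-y'$, so $y=y'$.

If $k<n$, it reads $\pi_n^-x\,\#_k\,\pi_n^-y=\pi_n^-x'\,\#_k\,\pi_n^-y'$. Uniqueness in $(C_n)$ gives $\pi_n^-x=\pi_n^-x'$ and $\pi_n^-y=\pi_n^-y'$, so again $x=x'$ and $y=y'$.

Every $n$-arrow is deterministic by (P2). Every $(n+1)$-cell is deterministic by 2.1.2(b), since $X$ is separated. A composite of deterministic arrows is deterministic by 2.1.2(a) and $(*)$. So all arrows of $Y^*$ are deterministic, and the lemma is a special case of $(*)$. ∎

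**2.3.2. Lemma.** *Let $J$ satisfy $(C_n)$, and let $X\in J_{n+1}$ be source-positive. There are a separated $Z\in J_{n+1}$ and a morphism $q:Z\to X$ which is surjective on arrows.*

**Proof.** Choose an infinite set $K$ of *colours*, at least as large as the set of cells of $X$. Let $Z_n$ be obtained from $X_n$ by replacing each $n$-cell $e$ with copies $(e,c)$, one for each $c\in K$, all with the same boundary as $e$. Forgetting colours gives $q:Z_n\to X_n$. Each colour $c$ gives a section $i_c$ of $q$, with $i_c(e)=(e,c)$.

Let $E$ be the set of pairs $(g,t)$, where $g$ is an $(n+1)$-cell of $X$ and $t\in Z_n^*$ lies over $\pi_n^+g$. Every arrow of $Z_n^*$ is a finite composite of cells, so $E$ has cardinality at most that of $K$. Choose an injection $\gamma:E\to K$, and form $Z$ by attaching to $Z_n$ one $(n+1)$-cell
$$(g,t):\ i_{\gamma(g,t)}(\pi_n^-g)\longrightarrow t$$
for each $(g,t)\in E$. In words, the target of $g$ is coloured in all possible ways, and each resulting cell has its source painted in a colour of its own.

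This source and target are parallel, because their images under $q$ are parallel and $q$ is bijective on arrows of dimension less than $n$. Putting $q(g,t)=g$ defines $q:Z\to X$, so $Z\in J_{n+1}$.

Since $X$ is source-positive, (P2) shows that at least one $n$-cell occurs in the source of $(g,t)$. All those that occur have colour $\gamma(g,t)$. Hence $Z$ is separated.

We now prove, by induction on $x\in X^*$:

> For every $t$ over $\pi_n^+x$, there is an $\tilde x$ over $x$ with $\pi_n^+\tilde x=t$.

- For an $n$-arrow, take $t$ itself. For an $(n+1)$-cell $g$, take $(g,t)$.
- For $x\#_ny$, lift $y$ to $\tilde y$ with $n$-target $t$, then lift $x$ to $\tilde x$ with $n$-target $\pi_n^-\tilde y$. Take $\tilde x\#_n\tilde y$.
- For $x\#_ky$ with $k<n$, use $(C_n)$ to write $t=t_1\#_kt_2$, with $t_1$ over $\pi_n^+x$ and $t_2$ over $\pi_n^+y$. Choose lifts $\tilde x,\tilde y$ with these $n$-targets. Then $\pi_k^+\tilde x=\pi_k^+t_1=\pi_k^-t_2=\pi_k^-\tilde y$, and we take $\tilde x\#_k\tilde y$.

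Choosing $t=i_c(\pi_n^+x)$, for any colour $c$, shows that $q$ is surjective on arrows. ∎

**2.3.3. Theorem** (Henry)**.** *The class of source-positive polygraphs, the class of target-positive polygraphs, and all their subclasses are good.*

**Proof.** Let $J$ be the source-positive class. It satisfies $(C_0)$. Assume that it satisfies $(C_n)$. The existence part of $(C_{n+1})$ is 2.1.2(a).

For uniqueness, let $f:X\to Y$ be in $J_{n+1}$, and suppose that
$$z=x\#_ky=x'\#_ky',\qquad f(x)=f(x'),\quad f(y)=f(y').$$
Take $q:Z\to X$ as in 2.3.2, and an arrow $\tilde z$ over $z$. By 2.1.2(a) applied to $q$, both factorizations lift:
$$\tilde z=\tilde x\#_k\tilde y=\tilde x'\#_k\tilde y'.$$
Lemma 2.3.1 applied to $fq$ gives $\tilde x=\tilde x'$ and $\tilde y=\tilde y'$. Applying $q$ gives $x=x'$ and $y=y'$.

So $J$ satisfies every $(C_n)$. The same holds for target-positive polygraphs, by the duality which exchanges $\pi_k^-$ with $\pi_k^+$ and reverses $\#_k$ for all $k$. It then holds for every subclass of either class, and 2.2.2 applies. ∎

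**2.3.4.** A polygraph is *many-to-one*, or *opetopic*, if for all $n$ the target of every $(n+1)$-cell is an $n$-cell.

**Corollary.** *Positive polygraphs and many-to-one polygraphs form good classes, and hence presheaf categories.*

**Proof.** Both kinds are target-positive, so it only remains to see that many-to-one polygraphs form a class. A terminal one is built as in 1.3.2, using the pairs $(s,t)$ in which $t$ is an $n$-cell. Any polygraph $X$ mapping to it is target-positive. Since the target-positive class satisfies every $(C_n)$, lemma 2.1.2(b) shows that $X$ is many-to-one. ∎

### 2.4 Final remarks and the general criterion

**2.4.1.** Positivity was used only to show that $Z$ is separated: a source must contain an $n$-cell in order to carry a colour. The usual Eckmann–Hilton example (compare [7, appendix A]) shows what happens otherwise. Let $X$ have one $0$-cell, no $1$-cell and two $2$-cells $a,b$, and let $f$ identify $a$ and $b$ to a single cell $c$. Then $a\#_1b=b\#_1a$ has two factorizations over $c\#_1c$. So the class of all polygraphs fails $(C_2)$.

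**2.4.2.** Henry derives his theorem from a criterion for arbitrary classes [9, subsection 2.3]. It assumes that $J_n$ is good and satisfies condition (C). By 2.2.2, this amounts to assuming $(C_n)$, which we now do.

Consider pairs $(P,p)$ with $P\in J_{n+1}$ and $p\in P^*$. Morphisms of pairs preserve the chosen arrow, and the shape of a pair is the shape of that arrow. The *$J_{n+1}$-polyplexes* are the pairs generated by two rules.

- The representing objects of 2.2.1, with their universal arrows, are polyplexes.
- Let $(P,p)$ and $(P',p')$ be polyplexes whose shapes $u,v$ satisfy $\pi_k^+u=\pi_k^-v=w$, with $k\le n$. Then $(P\sqcup_{\underline w}P',\,p\#_kp')$ is a polyplex. The pushout is taken along the maps classifying $\pi_k^+p$ and $\pi_k^-p'$.

By (P1), every $(n+1)$-arrow of $T^*$ is the shape of a polyplex.

**2.4.3. Theorem** (Henry)**.** *Let $J$ satisfy $(C_n)$. Any two $J_{n+1}$-polyplexes of the same shape are isomorphic. Choose one, $(P_u,p_u)$, for each $(n+1)$-arrow $u$ of $T^*$, and let $G_u$ be its automorphism group. For $X\in J_{n+1}$, evaluation at the arrows $p_u$ gives a natural bijection*
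$$\coprod_u \mathrm{Hom}(P_u,X)/G_u\;\cong\;X^*.$$
*Moreover, the following are equivalent: (i) $J_{n+1}$ is good; (ii) every $G_u$ is trivial; (iii) $J$ satisfies $(C_{n+1})$.*

**Proof.** We use generic elements, as A. Joyal does for analytic functors [10]. Call $(P,p)$ *generic* if, for all morphisms of pairs $\mu:(P,p)\to(Y,y)$ and $f:(X,x)\to(Y,y)$, there is a $\sigma:(P,p)\to(X,x)$ with $f\sigma=\mu$.

A pair representing some $F_u$ is generic, by its universal property. The second rule of 2.4.2 preserves genericity. Indeed, if $f(x)=\mu(p)\#_k\mu(p')$, then 2.1.2(a) gives $x=x_1\#_kx_2$ over this factorization. Genericity gives lifts $(P,p)\to(X,x_1)$ and $(P',p')\to(X,x_2)$. Their restrictions to $\underline w$ both classify $\pi_k^+x_1=\pi_k^-x_2$, so they glue to the required $\sigma$. Hence all polyplexes are generic.

Any morphism into a generic pair has a section, as one sees by taking $\mu=\mathrm{id}$. If its domain is also generic, this section has a section in turn. So every morphism between generic pairs is invertible.

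Taking $Y=T_{n+1}$ shows that a polyplex maps to every pair of the same shape. This proves the first assertion and the surjectivity of evaluation. If $\lambda,\mu:P_u\to X$ agree on $p_u$, genericity with $f=\lambda$ gives an endomorphism $\sigma$ of $(P_u,p_u)$ with $\lambda\sigma=\mu$. It is invertible, so it lies in $G_u$. This proves the formula.

(i) ⇒ (ii). Evaluating at $T_{n+1}$ shows that the representable summands of $X\mapsto X^*$ are the $F_u$. The pair representing $F_u$ is generic and maps to $(P_u,p_u)$, so the two are isomorphic. A representing pair has no non-trivial automorphism.

(ii) ⇒ (iii). Every polyplex of shape $u$ now represents $F_u$ on $J_{n+1}$. For the pushouts of 2.4.2, this says that composition $F_u\times_{F_w}F_v\to F_{u\#_kv}$ is bijective. A factorization of a given arrow is thus determined by the shapes of its factors, which gives uniqueness. Existence is 2.1.2(a).

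(iii) ⇒ (i). The class $J_{n+1}$ then satisfies $(C_m)$ for all $m$, and 2.2.2 applies. ∎
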